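\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\Gm{{\bf G}_{\mathrm m}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\nr{\mathrm{nr}}
\def\pr{\mathrm{pr}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

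\begin{document}

\title[Cycles on geometrically rational varieties]
{Cycles on geometrically rational varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over every finite field, we construct geometrically rational smooth projective fourfolds
with a Galois-invariant class of $2$-cycles that contains no cycle defined over the ground field.
In odd characteristic, they violate the integral Tate conjecture and have nonzero unramified
cohomology in degree~$3$. Together with a theorem of Koll\'ar and Tian, this determines the
dimensions and codimensions in which Galois descent holds for cycles on geometrically rational
varieties. We also show that, in codimension~$2$, descent fails at every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a finite field~$\F$, let~$\ov X$ be its base change
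to an algebraic closure~$\ov\F$, and set $G\coloneqq\Gal(\ov\F/\F)$. This paper is about the group
\begin{equation*}
D^c(X)\coloneqq\Coker\bigl(\CH^c(X)\lra\CH^c(\ov X)^G\bigr),
\end{equation*}
which measures the failure of Galois descent for cycles of codimension~$c$. We consider
{\sf geometrically rational} varieties, that is, those for which~$\ov X$ is rational.

The group $D^2(X)$ is tied to the integral Tate conjecture and to the unramified cohomology
groups $H^3_\nr(X,\Q_\ell/\Z_\ell(2))$ by the work of Colliot-Th\'el\`ene and Kahn~\cite{CTK}.
Pirutka~\cite{Pi}, adapting a construction of Colliot-Th\'el\`ene and Ojanguren, found
geometrically rational fivefolds for which~$D^2(X)$ and~$H^3_\nr(X,\Z/2)$ are nonzero.
The first fourfolds with nonzero~$H^3_\nr$ are due to Scavia and Suzuki~\cite{SS}. Their classes
come from torsion in~$H^3(\ov X,\Z_2)$ and vanish over~$\ov\F$, and such torsion does not exist
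on a rational variety. In the positive direction, Parimala and Suresh~\cite{PS} proved the
vanishing of~$H^3_\nr$ for conic bundles over surfaces in odd characteristic, and Koll\'ar and
Tian~\cite{KT} proved that descent holds for $1$-cycles modulo algebraic equivalence on all
separably rationally connected varieties.

Thus, on geometrically rational varieties, cycles of dimension~$1$ descend and cycles of
dimension~$3$ need not. To our knowledge, the case of cycles of dimension~$2$, and with it the
case of fourfolds, has remained open. Our first result settles it.

\begin{theo}\label{thm:four-intro}
For every finite field~$\F$ and every $r\ge1$, there is a smooth projective fourfold~$X$
over~$\F$, rational over the quadratic extension of~$\F$, such that~$D^2(X)$
contains~$(\Z/2)^r$ and, if the characteristic is odd, $H^3_\nr(X,\Q_2/\Z_2(2))$ surjects
onto~$(\Z/2)^r$.
\end{theo}

This follows from Theorem~\ref{thm:four} and Corollary~\ref{cor:tate}. The examples are explicit:
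if the characteristic is odd and $a\in\F$ is not a square, one of them is birational to
\begin{equation}\label{eq:example}
u_1^2-au_2^2=t^3-t,\qquad v_1^2-av_2^2=t(x^3-x).
\end{equation}
Our classes do not descend even modulo numerical equivalence, and this gives a complete answer
to the descent problem.

\begin{theo}\label{thm:range-intro}
Let~$\F$ be a finite field and let $0\le c\le n$. The following conditions are equivalent:
\begin{aenumerate}
\item on every geometrically rational smooth projective variety~$X$ of dimension~$n$ over~$\F$,
every $G$-invariant algebraic equivalence class of cycles of codimension~$c$ on~$\ov X$
contains a cycle defined over~$\F$;
\item $c\in\{0,1,n-1,n\}$.
\end{aenumerate}
\end{theo}

This is proved in Section~\ref{ss:range}; the case $c=n-1$ is the theorem of Koll\'ar and Tian.

The classes in~\cite{Pi} and in Theorem~\ref{thm:four-intro} are $2$-primary. Our last result
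shows that, once the dimension is allowed to grow, no prime can be excluded.

\begin{theo}\label{thm:odd-intro}
For every finite field~$\F$, every prime~$\ell$, and every $r\ge1$, there is a geometrically
rational smooth projective variety~$X$ of dimension~$3\ell$ over~$\F$ such that~$D^2(X)$
contains~$(\Z/\ell)^r$ and, if~$\ell$ is invertible in~$\F$, $H^3_\nr(X,\Q_\ell/\Z_\ell(2))$
surjects onto~$(\Z/\ell)^r$.
\end{theo}

This follows from Theorem~\ref{thm:odd} and Corollary~\ref{cor:tate}. We do not claim that the
dimension~$3\ell$ is minimal.

\subsection{General approach}

We explain the argument for fourfolds. Let~$\F'$ be the quadratic extension of~$\F$ and call a
divisor class on~$X_{\F'}$ anti-invariant if conjugation changes its sign. If~$\nu$ is such a
class and $Z\subset X$ is a surface defined over~$\F$, the integer-valued polynomial
$k\mapsto\chi(\ov Z,\cO(k\nu))$ is even. It follows that
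\begin{equation}\label{eq:parity}
\nu^2\cdot Z\equiv0\pmod2.
\end{equation}
On the other hand, the product of two anti-invariant classes~$\alpha$ and~$\mu$ is invariant.
It is therefore enough to find a fourfold with three anti-invariant classes such
that~$\nu^2\alpha\mu$ is odd.

Ch\^atelet surfaces have many anti-invariant classes, but on the product of two of them all
these numbers are even. We twist the product. The torus of elements of norm~$1$ in~$\F'$ acts on
the second surface, an anti-invariant class~$\lambda$ on the first surface defines a torsor under
this torus, and~$X$ is the associated bundle. For suitable~$\mu$ and~$\nu$, the
number~$\nu^2\alpha\mu$ then has the parity of the intersection number~$\alpha\cdot\lambda$ on
the first surface, which can be odd.

The congruence~\eqref{eq:parity} and its analog for other primes are a Riemann--Roch form of
the obstruction of Atiyah and Hirzebruch~\cite{AH}. Versions of that obstruction using Steenrod
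operations in \'etale cohomology were applied over finite fields in~\cite{Be,SS}. The form used
here has the advantage of being valid at the characteristic.

\subsection{Conventions and plan}

We fix a finite field~$\F$, a prime~$\ell$, the extension $\F'\subset\ov\F$ of degree~$\ell$
of~$\F$, and a generator~$\sigma$ of~$\Gal(\F'/\F)$. Varieties over~$\F$ are smooth, projective,
and geometrically connected, and we write $X'\coloneqq X_{\F'}$. Projective bundles parameterize
quotients of rank~$1$. Indices of conjugate objects, including those in Kronecker symbols, are
read modulo~$\ell$.

Section~\ref{sec:prelim} contains the construction of invariant classes and the obstruction to
their descent. In Section~\ref{sec:sb}, we describe models of cyclic Severi--Brauer fibrations,
and in Section~\ref{sec:twisted}, we compute the obstruction on twisted products. The theorems
are deduced in Section~\ref{sec:explicit}.

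\section{Preliminaries}\label{sec:prelim}

The two observations of this section apply to any variety~$X$ over~$\F$.

\subsection{Invariant classes}

Let~$R$ be a commutative ring with an action of~$\Gal(\F'/\F)$, for instance the Chow ring
of~$X'$ or its quotient by numerical equivalence.

\begin{defi}
For $a\in R$, we write $a_i\coloneqq\sigma^i(a)$, and we say that~$a$ is {\sf traceless} if
$a_0+\dots+a_{\ell-1}=0$. For traceless $a,b\in R$, we set
\begin{equation*}
\langle a,b\rangle\coloneqq\sum_{0\le j\le i\le\ell-1}a_ib_j.
\end{equation*}
\end{defi}

When $\ell=2$, traceless means anti-invariant and $\langle a,b\rangle=ab$.

\begin{lemm}\label{lem:bracket}
The element $\langle a,b\rangle$ is invariant.
\end{lemm}

\begin{proof}
Since~$b$ is traceless, the sum $s_i\coloneqq b_0+\dots+b_i$ depends only on~$i$ modulo~$\ell$.
We have $\langle a,b\rangle=\sum_ia_is_i$ and $\sigma(s_i)=s_{i+1}-b_0$, hence
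\begin{equation*}
\sigma\langle a,b\rangle=\sum_ia_{i+1}s_{i+1}-b_0\sum_ia_{i+1}=\langle a,b\rangle.\qedhere
\end{equation*}
\end{proof}

\subsection{An obstruction to descent}

We take Chern characters in the ring of cycles on~$\ov X$ with rational coefficients modulo
numerical equivalence.

\begin{defi}
A class $w\in\CH^k(\ov X)$ is {\sf admissible} if its numerical class is $G$-invariant and is
equal to~$\ch(\omega)$ for some $\omega\in K_0(\ov X)$.
\end{defi}

The fundamental class is admissible, and so is the pullback of an admissible class by a morphism
of varieties over~$\F$.

\begin{prop}\label{prop:obstruction}
Let~$X$ be a variety of dimension~$n$ over~$\F$, let $\nu\in\Pic(X')$ be traceless, and let
$w\in\CH^{n-\ell-2}(\ov X)$ be admissible. For every cycle~$Z$ of codimension~$2$ on~$X$, we have
\begin{equation*}
\nu^\ell\cdot w\cdot\ov Z\equiv0\pmod\ell.
\end{equation*}
\end{prop}

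\begin{proof}
We may assume that~$Z$ is an integral subscheme of~$X$. Write $w=\ch(\omega)$ and consider the
integer-valued function
\begin{equation*}
P(k)\coloneqq\chi\bigl(\ov X,[\cO_{\ov Z}]\cdot\omega\cdot[\cO(k\nu)]\bigr)
=\int_{\ov X}e^{k\nu}\,\tau,
\qquad\text{where}\quad\tau\coloneqq\ch(\cO_{\ov Z})\,w\,\td(\ov X).
\end{equation*}
The class~$\tau$ is the sum of $w\cdot\ov Z$, which has dimension~$\ell$, and of terms of smaller
dimensions. Therefore,~$P$ is a polynomial of degree at most~$\ell$ and
\begin{equation*}
P(k)=\sum_{j=0}^{\ell}e_j\binom kj,
\qquad\text{with}\quad e_j\in\Z\quad\text{and}\quad e_\ell=\nu^\ell\cdot w\cdot\ov Z.
\end{equation*}
Since~$\tau$ is $G$-invariant, the number $\int\nu_i\tau$ does not depend on~$i$. Since~$\nu$ is
traceless, this number is zero. It is the coefficient of~$k$ in~$P$, so that
\begin{equation*}
\sum_{j=1}^{\ell}(-1)^{j-1}\frac{e_j}{j}=0.
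\end{equation*}
The denominators~$1,\dots,\ell-1$ are prime to~$\ell$, hence~$\ell$ divides~$e_\ell$.
\end{proof}

\section{Cyclic Severi--Brauer fibrations}\label{sec:sb}

In this section, we describe smooth models for the Severi--Brauer varieties of cyclic algebras
split by~$\F'$. These models go back to Artin~\cite{Ar}, and for $\ell=2$ they are the usual conic
bundles. We construct them directly, because we need formulas for the components of the
degenerate fibers.

\subsection{The construction}\label{ss:construction}

Let~$T$ be a variety over~$\F$, let~$\cN$ be a line bundle on~$T'$, and let~$\cN_i$ be its
conjugate by~$\sigma^i$. The product $\cN_0\otimes\dots\otimes\cN_{\ell-1}$ descends to a line
bundle~$\Nm(\cN)$ on~$T$. Let~$f$ be a nonzero section of~$\Nm(\cN)$ whose divisor $\Delta\subset T$
is smooth. We define vector bundles of rank~$\ell$ on~$T'$ by
\begin{equation*}
\cV_i\coloneqq\bigoplus_{j=0}^{\ell-1}(\cN_i\otimes\dots\otimes\cN_{i+j-1})^{-1},
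\end{equation*}
where the summand with $j=0$ is~$\cO$. We also define morphisms
\begin{equation*}
\varphi_i\colon\cV_{i+1}\otimes\cN_i^{-1}\lra\cV_i
\end{equation*}
as follows. For $j\le\ell-2$, the $j$-th summand of the source is identified with the $(j+1)$-st
summand of the target. The last summand of the source is~$\Nm(\cN)^{-1}$, and it is sent to~$\cO$
by~$f$.

Let $q_i\colon\cV_i\to\cQ_i$ be the tautological quotient on~$\P(\cV_i)$ and let
\begin{equation*}
Y'\subset\P(\cV_0)\times_{T'}\dots\times_{T'}\P(\cV_{\ell-1})
\end{equation*}
be the closed subscheme on which each~$\varphi_i$ induces a morphism
$u_i\colon\cQ_{i+1}\otimes\cN_i^{-1}\to\cQ_i$. Conjugation permutes these data cyclically,
hence~$Y'$ descends to a projective $T$-scheme
\begin{equation*}
Y=Y(\cN,f).
\end{equation*}
We denote by $\rho_i\colon Y'\to\P(\cV_i)$ the projections, by~$E_i\subset Y'$ the zero locus
of~$u_i$, and we set $\xi_i\coloneqq c_1(\cQ_i)$. Conjugation by~$\sigma$ takes~$E_i$ to~$E_{i+1}$.

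\begin{lemm}\label{lem:model}
\begin{aenumerate}
\item\label{it:smooth}
The scheme~$Y$ is smooth and geometrically connected, and each~$\rho_i$ is birational and is an
isomorphism over the complement of~$\Delta$.
\item\label{it:class}
The~$E_i$ are divisors, their sum is the pullback of~$\Delta$, and
\begin{equation*}
[E_i]=\xi_i-\xi_{i+1}+c_1(\cN_i).
\end{equation*}
\item\label{it:push}
The part of~$\ov E_j$ that lies over a connected component~$\Delta_0$ of~$\ov\Delta$ is
irreducible. Its pushforward by~$\rho_i$, as a cycle, is $\delta_{j,i-1}[\P(\cV_i\vert_{\Delta_0})]$.
\end{aenumerate}
\end{lemm}

\begin{proof}
Let~$y_i$ be the section of~$\cQ_i$ given by the summand $\cO\subset\cV_i$. The equalities
$q_i\circ\varphi_i=u_i\circ q_{i+1}$ are equivalent to
\begin{equation}\label{eq:qi}
q_i=(y_i,\ u_iy_{i+1},\ u_iu_{i+1}y_{i+2},\ \dots,\ u_i\cdots u_{i+\ell-2}\,y_{i+\ell-1})
\end{equation}
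and $(u_0\cdots u_{\ell-1}-f)y_i=0$, for all~$i$. Since~$q_0$ is surjective, the~$y_i$ have no
common zeros, so the latter equations amount to
\begin{equation}\label{eq:norm}
u_0\cdots u_{\ell-1}=f.
\end{equation}
Let $U\subset T'$ be an open subset on which the~$\cN_i$ are trivial. Over~$U$, the
$\Gm^\ell$-torsor of trivializations of the~$\cQ_i$ is thus the open subset of the
hypersurface~\eqref{eq:norm} in $U\times\A^\ell_u\times\A^\ell_y$ where none of the
vectors~\eqref{eq:qi} vanishes. This hypersurface is smooth, because~$df$ does not vanish
along~$\Delta$, and the locus $f\ne0$ is dense in it.

Away from~$\Delta$, the~$\varphi_i$ are isomorphisms whose cyclic composition is the scalar~$f$,
hence any one of the quotients~$q_i$ can be chosen freely and determines the others. This
proves~\ref{it:smooth}. Part~\ref{it:class} follows from~\eqref{eq:norm} and the definition
of~$u_i$.

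In the local description above, the part of~$\ov E_j$ over~$\Delta_0$ corresponds to a dense open
subset of $\Delta_0\times\A^{\ell-1}\times\A^\ell$, hence it is irreducible. Since~$\rho_i$ is
birational, the pushforwards of these~$\ell$ divisors add up to~$[\P(\cV_i\vert_{\Delta_0})]$.
At a point lying over the generic point of~$\P(\cV_i\vert_{\Delta_0})$, the last entry
of~\eqref{eq:qi} is nonzero, so that $u_j\ne0$ for $j\ne i-1$. This proves~\ref{it:push}.
\end{proof}

\begin{rema}\label{rem:affine}
The open subset of~$Y$ where no~$y_i$ vanishes is the hypersurface $\Nm(u)=f$ in the total space
of the direct image of~$\cN$ by $T'\to T$.
\end{rema}

\subsection{Fibrations over the projective line}\label{ss:chatelet}

Choose three distinct points $t_0,t_1,t_2\in\P^1(\F)$ and a separable binary form~$f$ over~$\F$
that vanishes at these points and whose degree is a multiple~$\ell d$ of~$\ell$. Such a form
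exists because there are irreducible polynomials of every degree over~$\F$. Taking $T=\P^1$, we
obtain a variety
\begin{equation*}
S\coloneqq Y(\cO(d),f)
\end{equation*}
of dimension~$\ell$, rational over~$\F'$. When $\ell=d=2$, it is a Ch\^atelet surface.

For a zero~$t$ of~$f$, let~$E_{t,i}$ be the part of~$E_i$ over~$t$ and set
$\Gamma_{t,i}\coloneqq\bigcap_{j\ne i}E_{t,j}$. We will use the following classes on~$S'$:
\begin{equation*}
\alpha\coloneqq E_{t_1,0}-E_{t_0,0},\qquad
\beta\coloneqq E_{t_1,0}-E_{t_2,0},\qquad
\gamma\coloneqq\Gamma_{t_1,0}-\Gamma_{t_2,0}.
\end{equation*}
By Lemma~\ref{lem:model}\ref{it:class}, the norms of the divisors~$\alpha$ and~$\beta$ are
differences of two fibers. They are therefore principal, and~$\alpha$ and~$\beta$ are traceless.

\begin{lemm}\label{lem:curves}
\begin{aenumerate}
\item\label{it:pairing}
We have $\alpha_k\cdot\gamma_i=\delta_{k,i}-\delta_{k,i-1}$. If $\ell=2$, we also have
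$\alpha_1\cdot\beta_1=-1$.
\item\label{it:gamma}
The numerical class of~$\gamma$ is traceless, and each~$\gamma_i$ is the Chern character of an
element of~$K_0(\ov S)$.
\end{aenumerate}
\end{lemm}

\begin{proof}
On~$\Gamma_{t,i}$, formula~\eqref{eq:qi} shows that~$y_j$ vanishes nowhere for $j\ne i$ and that
$(y_i:u_iy_{i+1})$ defines an isomorphism $\Gamma_{t,i}\simeq\P^1$. Therefore,
$\xi_j\cdot\Gamma_{t,i}=\delta_{j,i}$, and Lemma~\ref{lem:model}\ref{it:class} gives
\begin{equation*}
E_{t,k}\cdot\Gamma_{t,i}=\delta_{k,i}-\delta_{k,i-1}.
\end{equation*}
If $\ell=2$, then $\Gamma_{t,0}=E_{t,1}$, hence $E_{t,1}^2=-1$. Since distinct fibers are
disjoint,~\ref{it:pairing} follows.

By Lemma~\ref{lem:model}, the group~$\Pic(\ov S)$ is generated by~$\xi_0$ and the~$E_{t,k}$.
For every zero~$t$ of~$f$, the cycle $\sum_i\Gamma_{t,i}$ has degree~$1$ on the first generator
and degree~$0$ on the others. Its numerical class is thus independent of~$t$, so
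that~$\sum_i\gamma_i$ is numerically trivial. Since~$K_S$ is invariant, this implies
$K_S\cdot\gamma_i=0$. Finally, for a smooth rational curve $\Gamma\subset\ov S$, the
Riemann--Roch theorem gives
\begin{equation*}
\ch(\cO_\Gamma)=[\Gamma]+\bigl(1+\tfrac12K_S\cdot\Gamma\bigr)[\mathrm{pt}],
\end{equation*}
hence $\gamma_i=\ch([\cO_{\Gamma_{t_1,i}}]-[\cO_{\Gamma_{t_2,i}}])$.
\end{proof}

\section{Twisted products}\label{sec:twisted}

In this section, we reduce the construction of our examples to the computation of one
intersection number on a base variety.

Let~$B$ be a variety over~$\F$ and let~$\cL$ be a line bundle on~$B'$, together with a
trivialization of~$\Nm(\cL)$. The class $\lambda\coloneqq c_1(\cL)$ is traceless, and we set
\begin{equation}\label{eq:eps}
\eps\coloneqq\sum_{k=0}^{\ell-1}k\lambda_k\in\Pic(B').
\end{equation}
Given a separable binary form~$g$ over~$\F$ of degree~$\ell e$, we apply the construction of
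Section~\ref{ss:construction} over $T=B\times\P^1$ and consider
\begin{equation}\label{eq:X}
X\coloneqq Y(\cL\boxtimes\cO(e),g)\xrightarrow{\ \pi\ }B.
\end{equation}
By Lemma~\ref{lem:model}, the variety~$X'$ is birational to $B'\times\P^\ell$. If~$x$ is a
geometric zero of~$g$, or more generally a subscheme of the zero locus of~$g$, we denote
by~$E_{x,i}$ the part of~$E_i$ over $B\times x$.

\subsection{The degenerate fibers}

The next lemma shows how the twist by~$\cL$ affects intersection numbers.

\begin{lemm}\label{lem:key}
For every zero $x\in\P^1(\ov\F)$ of~$g$, we have
\begin{equation*}
\pi_*\bigl(E_{x,0}^\ell\cdot E_{x,j}\bigr)\equiv(\delta_{j,\ell-1}-\delta_{j,0})\,\eps
\pmod{\ell\Pic(\ov B)}.
\end{equation*}
\end{lemm}

\begin{proof}
The divisor $\ov E_0-E_{x,0}$ does not meet the fiber over~$x$, and~$\cO(e)$ is trivial on that
fiber. By Lemma~\ref{lem:model}\ref{it:class}, the class of~$E_{x,0}$ therefore restricts
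to~$E_{x,j}$ as $\xi_0-\xi_1+\pi^*\lambda$, so that
\begin{equation*}
E_{x,0}^\ell\cdot E_{x,j}\equiv(\xi_0^\ell-\xi_1^\ell+\pi^*\lambda^\ell)\cdot E_{x,j}\pmod\ell.
\end{equation*}
The last term has zero pushforward, because $\dim(E_{x,j})>\dim(B)$.

Let~$\cV_{i,x}$ be the restriction of~$\cV_i$ to $\ov B\times\{x\}$. The pushforward
of~$\xi_i^\ell$ from~$\P(\cV_{i,x})$ to~$\ov B$ is~$c_1(\cV_{i,x})$. Using the projection formula
for~$\rho_i$ and Lemma~\ref{lem:model}\ref{it:push}, we obtain
\begin{equation*}
\pi_*(\xi_i^\ell\cdot E_{x,j})=\delta_{j,i-1}\,c_1(\cV_{i,x}).
\end{equation*}
Finally, since~$\lambda$ is traceless, we have for every~$i$
\begin{equation*}
c_1(\cV_{i,x})=-\sum_{k=0}^{\ell-1}(\ell-1-k)\lambda_{i+k}
\equiv\sum_{k=0}^{\ell-1}(k+1)\lambda_{i+k}
=\sum_{k=0}^{\ell-1}(i+k)\lambda_{i+k}\equiv\eps\pmod\ell.\qedhere
\end{equation*}
\end{proof}

\subsection{Classes that do not descend}

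It is convenient to name the property that we establish.

\begin{defi}\label{def:defect}
A variety~$X$ over~$\F$ has {\sf $\ell$-defect at least~$r$} if there are invariant classes
$z_1,\dots,z_r\in\CH^2(X')$ and classes $\theta_1,\dots,\theta_r\in\CH_2(\ov X)$ such that the
homomorphism
\begin{equation*}
\theta\colon\CH^2(\ov X)\lra(\Z/\ell)^r,\qquad z\longmapsto(\theta_1\cdot z,\dots,\theta_r\cdot z),
\end{equation*}
vanishes on the image of~$\CH^2(X)$ and takes $z_1,\dots,z_r$ to a basis.
\end{defi}

In this situation, no~$z_a$ is numerically equivalent to a cycle defined over~$\F$. On the other
hand, $\ell z_a$ is the sum of the conjugates of~$z_a$, hence comes from~$\CH^2(X)$. Therefore,
the~$z_a$ generate a subgroup of~$D^2(X)$ isomorphic to~$(\Z/\ell)^r$.

\begin{prop}\label{prop:criterion}
Assume that there are a traceless class $\eta\in\Pic(B')$ and an admissible class
$w\in\CH_2(\ov B)$ such that
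\begin{equation}\label{eq:hyp}
w\cdot\eta_{\ell-1}\cdot\eps\not\equiv0\pmod\ell.
\end{equation}
Assume also that the zero locus of~$g$ contains $r+2$ distinct closed points of the same
degree~$m$, with~$m$ prime to~$\ell$. Then the variety~\eqref{eq:X} has $\ell$-defect at least~$r$.
\end{prop}

\begin{proof}
Denote the closed points by $x_1,\dots,x_r,x',x''$. For $1\le a\le r$, consider the divisor classes
\begin{equation*}
\mu^{(a)}\coloneqq E_{x_a,0}-E_{x',0},\qquad\nu^{(a)}\coloneqq E_{x_a,0}-E_{x'',0}
\end{equation*}
on~$X'$. Since the points have the same degree, these classes are traceless by
Lemma~\ref{lem:model}\ref{it:class}. We set
\begin{equation*}
z_a\coloneqq\langle\pi^*\eta,\mu^{(a)}\rangle,\qquad\theta_a\coloneqq(\nu^{(a)})^\ell\cdot\pi^*w.
\end{equation*}
The~$z_a$ are invariant by Lemma~\ref{lem:bracket}. The class~$\pi^*w$ is admissible of
codimension $\dim(B)-2=\dim(X)-\ell-2$, hence~$\theta$ vanishes on the image of~$\CH^2(X)$ by
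Proposition~\ref{prop:obstruction}.

If $a\ne b$, the divisor~$\nu^{(b)}$ is disjoint from all conjugates of~$\mu^{(a)}$, hence
$\theta_b\cdot z_a=0$. If $a=b$, only the~$m$ geometric fibers over~$x_a$ contribute, and
Lemma~\ref{lem:key} gives
\begin{equation*}
\pi_*\bigl((\nu^{(a)})^\ell\cdot\mu^{(a)}_j\bigr)
\equiv m(\delta_{j,\ell-1}-\delta_{j,0})\,\eps\pmod\ell.
\end{equation*}
The sum of the right side over $0\le j\le i$ is~$-m\eps$ for $i\le\ell-2$, and zero for $i=\ell-1$.
Since~$\eta$ is traceless, we get
\begin{equation*}
\theta_a\cdot z_a\equiv-m\sum_{i=0}^{\ell-2}w\cdot\eta_i\cdot\eps
=m\,w\cdot\eta_{\ell-1}\cdot\eps\pmod\ell,
\end{equation*}
which is nonzero by~\eqref{eq:hyp}.
\end{proof}

\begin{rema}\label{rem:g}
A form~$g$ as in the proposition exists for every~$r$. Indeed, the number of closed points of
degree~$m$ in~$\P^1_\F$ tends to infinity with~$m$, and one more irreducible factor can be used to
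make~$\deg(g)$ divisible by~$\ell$.
\end{rema}

\section{Explicit examples}\label{sec:explicit}

We now choose the base~$B$. The variety~$S$ and the classes~$\alpha$, $\beta$, and~$\gamma$ are
those of Section~\ref{ss:chatelet}, and~$g$ is chosen as in Remark~\ref{rem:g}.

\subsection{Fourfolds}

We begin with $\ell=2$, so that~$S$ is a surface.

\begin{theo}\label{thm:four}
For every $r\ge1$, there is a fourfold over~$\F$, rational over the quadratic extension of~$\F$,
with $2$-defect at least~$r$.
\end{theo}

\begin{proof}
We take $B=S$ and $\cL=\cO(\beta)$. The variety~\eqref{eq:X} is then a fourfold, rational
over~$\F'$, and $\eps=\beta_1$. Let $\eta=\alpha$ and let~$w$ be the fundamental class of~$\ov S$.
By Lemma~\ref{lem:curves}\ref{it:pairing}, we have
\begin{equation*}
w\cdot\eta_1\cdot\eps=\alpha_1\cdot\beta_1=-1,
\end{equation*}
so that Proposition~\ref{prop:criterion} applies.
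\end{proof}

\begin{rema}
In odd characteristic, one can take for both~$f$ and~$g$ the quartic form with zeros
$0,1,-1,\infty$, and $(t_0,t_1,t_2)=(1,0,\infty)$. The norm of~$\beta$ is then the divisor of the
function~$t$, and Remark~\ref{rem:affine} shows that~$X$ is birational to the affine
variety~\eqref{eq:example}. Here, Proposition~\ref{prop:criterion} applies with $m=1$ and $r=2$.
\end{rema}

\subsection{Arbitrary primes}

When~$\ell$ is odd,~$S$ is no longer a surface, and we replace its fundamental class with an
admissible $2$-cycle on $S\times S$.

\begin{theo}\label{thm:odd}
For every prime~$\ell$ and every $r\ge1$, there is a variety of dimension~$3\ell$ over~$\F$,
rational over the extension of degree~$\ell$ of~$\F$, with $\ell$-defect at least~$r$.
\end{theo}

\begin{proof}
We take $B=S\times S$ and $\cL=\pr_2^*\cO(\alpha)$, so that the variety~\eqref{eq:X} has
dimension~$3\ell$ and is rational over~$\F'$. Set
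\begin{equation*}
\eta\coloneqq\pr_1^*\alpha,\qquad w\coloneqq\sum_{0\le j\le i\le\ell-1}\gamma_i\times\gamma_j.
\end{equation*}
By Lemma~\ref{lem:curves}\ref{it:gamma}, the numerical class of~$w$ is
$\langle\pr_1^*\gamma,\pr_2^*\gamma\rangle$, and it is the Chern character of a sum of external
products. It is invariant by Lemma~\ref{lem:bracket}, hence~$w$ is admissible.

The class~$\eps$ is the pullback by~$\pr_2$ of~$\sum_kk\alpha_k$. By
Lemma~\ref{lem:curves}\ref{it:pairing}, the degree of the latter on~$\gamma_j$ is congruent to
$j-(j-1)=1$ modulo~$\ell$, for every~$j$. Using the same lemma again, we obtain
\begin{equation*}
w\cdot\eta_{\ell-1}\cdot\eps\equiv\sum_{i=0}^{\ell-1}(i+1)\,\alpha_{\ell-1}\cdot\gamma_i
=\ell-1\pmod\ell,
\end{equation*}
and we conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The integral Tate conjecture}

Assume that~$\ell$ is invertible in~$\F$. We use the following result of Colliot-Th\'el\`ene and
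Kahn (\cite[Th\'eor\`eme~2.2]{CTK}): for a variety~$X$ over~$\F$, the torsion subgroup of
\begin{equation*}
C(X)\coloneqq\Coker\bigl(\CH^2(X)\otimes\Z_\ell\lra H^4(X,\Z_\ell(2))\bigr)
\end{equation*}
is isomorphic to the quotient of $H^3_\nr(X,\Q_\ell/\Z_\ell(2))$ by its maximal divisible subgroup.

\begin{coro}\label{cor:tate}
If~$X$ has $\ell$-defect at least $r\ge1$, the cycle map
\begin{equation*}
\CH^2(X)\otimes\Z_\ell\lra H^4(\ov X,\Z_\ell(2))^G
\end{equation*}
is not surjective, and $H^3_\nr(X,\Q_\ell/\Z_\ell(2))$ surjects onto~$(\Z/\ell)^r$.
\end{coro}

\begin{proof}
Cup product with the classes of the~$\theta_a$ defines~$\theta$ on $H^4(\ov X,\Z_\ell(2))$. This
map vanishes on $\CH^2(X)\otimes\Z_\ell$ but not on the invariant classes~$z_a$, which proves the
first statement.

The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation*}
0\to H^1\bigl(G,H^3(\ov X,\Z_\ell(2))\bigr)\to H^4(X,\Z_\ell(2))\to H^4(\ov X,\Z_\ell(2))^G\to0,
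\end{equation*}
whose first term is finite for weight reasons. Lift the class of~$z_a$ to the middle term.
Since~$\ell z_a$ comes from~$\CH^2(X)$, this lift is torsion in~$C(X)$. The map
$C(X)\to(\Z/\ell)^r$ induced by~$\theta$ is therefore surjective on the torsion subgroup, and the
second statement follows from the result quoted above.
\end{proof}

\subsection{All dimensions and codimensions}\label{ss:range}

The theorem of Koll\'ar and Tian~\cite{KT} that we need is the following: if~$X$ is a separably
rationally connected smooth projective variety over a finite field, every $G$-invariant algebraic
equivalence class of $1$-cycles on~$\ov X$ contains a $1$-cycle defined over the ground field.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:range-intro}}]
Let~$X$ be geometrically rational of dimension~$n$. There is nothing to prove for $c=0$.
Algebraic and linear equivalence of divisors coincide on~$\ov X$, and $\Pic(X)=\Pic(\ov X)^G$
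because $\Br(\F)=0$; this gives the case $c=1$. The case $c=n$ holds because~$X$ has a zero-cycle
of degree~$1$, by the Lang--Weil estimates. Since rational varieties are separably rationally
connected, the case $c=n-1$ is the theorem of Koll\'ar and Tian.

Conversely, assume $2\le c\le n-2$. Let~$X$ be a fourfold as in Theorem~\ref{thm:four}, let~$z_1$
be as in Definition~\ref{def:defect}, and let~$h$ be the hyperplane class of~$\P^{n-4}$. The class
$z_1\times h^{c-2}$ on the geometrically rational variety $X\times\P^{n-4}$ is $G$-invariant.
If it were algebraically equivalent to a cycle~$Z$ defined over~$\F$, then~$z_1$ would be
numerically equivalent to $\pr_{1*}(Z\cdot\pr_2^*h^{n-2-c})\in\CH^2(X)$. This is impossible,
because $\theta(z_1)\ne0$.
\end{proof}

\end{document}
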